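\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\cZ{\mathcal Z}
\def\Ssm{\mathcal S_{\sigma,\mu}}
\def\e{\epsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Solvability in a fixed Gelfand-Shilov class]{Global solvability of time-periodic evolution equations in a fixed Gelfand-Shilov class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a self-adjoint, globally elliptic operator of order $m$ on $\R^n$, and let $c$ be a complex-valued periodic function of Gevrey order $\sigma$. We characterize the global solvability of $D_t+c(t)P$ in each time-periodic Gelfand-Shilov space $\Ssm$, $\sigma\ge1$, $\mu\ge1/2$. The theorem of de \'Avila Silva and Cappiello concerns the union of these spaces over $\sigma>1$, and so allows the solution to be less regular in time than the datum. We prove that their conditions remain necessary and sufficient for every fixed $\sigma\ge m\mu$, and we find the conditions which replace them for $1\le\sigma<m\mu$. The new conditions involve the zeros of $c$, on which no assumption is made. When all zeros have finite order, we obtain an explicit sharp threshold for $\sigma$.
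\end{abstract}

\maketitle

\noindent\textit{Keywords:} Gelfand-Shilov spaces, periodic equations, global solvability, loss of Gevrey regularity

\section{Introduction}

Since the work of Treves \cite{Tr} and Hounie \cite{Hou}, the global solvability of first order evolution equations has been described by sign conditions, Diophantine conditions and the connectedness of level sets. For vector fields on tori such a description holds in Gevrey classes \cite{BDG} and in more general ultradifferentiable classes \cite{Go}, the same regularity being imposed in all variables. On $\T\times\R^n$, where $\T=\R/2\pi\Z$, the natural spaces have two independent indices, one for time and one for space. We show that a further obstruction appears when the time index is small, and we determine it exactly.

We study the operator
\begin{equation}\label{L}
L=D_t+c(t)P(x,D_x),\qquad D_t=-i\partial_t,
\end{equation}
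where $c=a+ib$ belongs to the Gevrey class $\mathcal G^\sigma(\T)$, $\sigma\ge1$, and
\[
P=\sum_{|\alpha|+|\beta|\le m}c_{\alpha,\beta}\,x^\beta\partial_x^\alpha,\qquad c_{\alpha,\beta}\in\R,\quad m\ge2,
\]
is self-adjoint and globally elliptic: $\sum_{|\alpha|+|\beta|=m}c_{\alpha,\beta}x^\beta(i\xi)^\alpha\ne0$ for $(x,\xi)\neq(0,0)$. The model is the harmonic oscillator. The principal symbol has constant sign, so $P$ is semibounded. Since $(c,P)$ and $(-c,-P)$ define the same $L$, we always assume that $P$ is bounded below. Then $L^2(\R^n)$ has an orthonormal basis of eigenfunctions $\varphi_j$ of $P$, whose eigenvalues satisfy
\begin{equation}\label{weyl}
\lambda_j\sim\rho\, j^{m/2n}\qquad(j\to\infty)
\end{equation}
with $\rho>0$; see \cite{Sh}.

For $\sigma\ge1$ and $\mu\ge1/2$, the space $\Ssm$ of de \'Avila Silva and Cappiello \cite{AC1} consists of the functions $u\in C^\infty(\T\times\R^n)$ which satisfy, for some $C>0$ and all $\alpha,\beta,k$,
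\[
|x^\alpha\partial_x^\beta\partial_t^ku(t,x)|\le C^{|\alpha|+|\beta|+k+1}\,k!^\sigma(\alpha!\beta!)^\mu .
\]
We write $u_j(t)=(u(t,\cdot),\varphi_j)_{L^2}$. Let $c_0=a_0+ib_0$ be the mean value of $c$, let $A$ and $B$ be real primitives of $a$ and $b$ on $\R$, and put
\[
\cZ=\{j\in\N:\lambda_jc_0\in\Z\},\qquad \cZ^C=\N\setminus\cZ .
\]
If $\cZ^C$ is finite, then $b_0=0$, the function $B$ is periodic, and we set
\[
\Omega_\xi=\{t\in\T:B(t)>\xi\},\qquad\xi\in\R .
\]
Every $f$ in the range of $L$ is \emph{admissible}, meaning that $\int_0^{2\pi}e^{i\lambda_j(A+iB)}f_j\,dt=0$ for all $j\in\cZ$.

\begin{definition}
The operator $L$ is \emph{globally solvable in $\Ssm$} if every admissible $f\in\Ssm$ equals $Lu$ for some $u\in\Ssm$.
\end{definition}

The closest earlier result is \cite[Theorem 1]{AC2}, which treats the same problem in the union $\mathscr F_\mu=\bigcup_{\sigma>1}\Ssm$. If $b$ does not change sign, solvability in $\mathscr F_\mu$ is equivalent to a Diophantine condition on $c_0$. If $b$ changes sign, it is equivalent to the finiteness of $\cZ^C$ together with the connectedness of all $\Omega_\xi$. The estimates of \cite{AC2} may raise the Gevrey order in time, and the union absorbs this loss. For fixed $(\sigma,\mu)$, systems with constant coefficients were characterized by de \'Avila Silva, Cappiello and Kirilov \cite{ACK}, who also treat some time-dependent systems, again with a loss in time. A loss is likewise allowed in the hypoellipticity theorem of Kowacs and Tokoro \cite{KT} for tube-type operators, and in the recent solvability theorem \cite{ACKT} for complexes with real coefficients. To our knowledge, it has not been determined for variable $c$ when the loss really occurs.

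To state the answer, put
\[
s=m\mu\ge1
\]
and consider the following condition, which is the one of \cite{ACK} for the operator $D_t+c_0P$.

\smallskip
\noindent$(\mathscr A_\sigma)$ For every $\e>0$ there is $C_\e>0$ such that
\[
|\tau-c_0\lambda_j|\ge C_\e\exp\big(-\e|\lambda_j|^{1/\min\{\sigma,s\}}\big)
\quad\text{for all $(\tau,j)\in\Z\times\N$ with $\tau\ne c_0\lambda_j$.}
\]

It holds automatically if $b_0\ne0$. When $\sigma<s$ we also need the exponents
\[
\theta=\frac{s-\sigma}{s-1}\in(0,1],\qquad \nu=\frac{s-\sigma}{\sigma-1}=\frac{\theta}{1-\theta}\in(0,\infty]
\]
and two new conditions. The first is a one-sided inequality of \L ojasiewicz type.

\smallskip
\noindent$(\mathscr L)$ There is $K>0$ such that, for all $r,t\in\R$ with $b_0(t-r)\le0$,
\begin{equation}\label{loj}
|c(t)|\le K\big(|c(r)|+|B(t)-B(r)|^\theta\big).
\end{equation}

The second is a weighted version of the connectedness of the sets $\Omega_\xi$. For $\lambda\ge1$ and $\e>0$ let
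\begin{equation}\label{Phi}
W_\lambda(t)=\max\big\{\lambda^{1/s},\,(\lambda|c(t)|)^{1/\sigma}\big\},\qquad
\Phi_{\lambda,\e}(t)=\lambda B(t)+\e W_\lambda(t).
\end{equation}

\noindent$(\mathscr C)$ For every $\e>0$ there is $\e'>0$ such that, for all large eigenvalues $\lambda$, any two points $t_1,t_2\in\T$ are joined by a closed arc on which
\[
\Phi_{\lambda,\e}\ge\min\{\Phi_{\lambda,\e'}(t_1),\Phi_{\lambda,\e'}(t_2)\}.
\]

By \eqref{weyl}, $W_\lambda/\lambda$ changes by a bounded factor when a large real $\lambda$ is replaced by the nearest eigenvalue. Hence $(\mathscr C)$, like $(\mathscr L)$, depends only on $c$, $\sigma$ and $s$. Our main result is the following.

\begin{theorem}\label{main}
Let $\sigma\ge1$, $\mu\ge1/2$, $s=m\mu$ and $c\in\mathcal G^\sigma(\T)$.
\begin{enumerate}
\item[(a)] Let $\cZ^C$ be infinite. Then $L$ is globally solvable in $\Ssm$ if and only if
\begin{enumerate}
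\item[(a1)] $b$ does not change sign and $(\mathscr A_\sigma)$ holds, and
\item[(a2)] in case $\sigma<s$, condition $(\mathscr L)$ holds.
\end{enumerate}
\item[(b)] Let $\cZ^C$ be finite. Then $L$ is globally solvable in $\Ssm$ if and only if
\begin{enumerate}
\item[(b1)] $\Omega_\xi$ is connected for every $\xi\in\R$, and
\item[(b2)] in case $\sigma<s$, condition $(\mathscr C)$ holds and $c$ has no zero of finite order $\ell$ with $2\le\ell<\nu$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For $\sigma\ge s$ these are the conditions of \cite{AC2}, and we recover the theorem of that paper in Remark \ref{recover}. Theorem \ref{main} also covers the analytic case $\sigma=1$ and coefficients with arbitrary zero sets.

For zeros of finite order the new conditions reduce to one inequality. Given a zero $z$ of $c$, let $\ell$ and $\ell'\in[\ell,\infty]$ be the orders of vanishing of $c$ and $b$ at $z$. Call $z$ \emph{exceptional} if $\cZ^C$ is finite, $B$ attains its minimum at $z$, and $B$ does not attain its minimum at any other zero of $c$ in $\T$. With the convention $\ell/\infty=0$, put
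\[
\theta(z)=\begin{cases}
\ell/(\ell'+1)&\text{if $z$ is not exceptional},\\
\ell/(\ell+1)&\text{if $z$ is exceptional and $\ell\ge2$},\\
1&\text{if $z$ is exceptional and $\ell=1$}.
\end{cases}
\]

\begin{theorem}\label{threshold}
Let $c\in\mathcal G^\sigma(\T)$ have only zeros of finite order, and assume {\rm(a1)} or {\rm(b1)}, according as $\cZ^C$ is infinite or finite. Then $L$ is globally solvable in $\Ssm$ if and only if
\[
\sigma\ \ge\ \sigma_*:=m\mu-(m\mu-1)\min_{c(z)=0}\theta(z),
\]
where the minimum is taken to be $1$ if $c$ has no zeros.
\end{theorem}

Thus the loss of regularity is real, but the threshold is often strictly below $m\mu$. It depends on the function $a$ and not only on its mean. Consequently the reduction to the normal form $D_t+(a_0+ib(t))P$, used in \cite{AC2}, is impossible in general when $\sigma<m\mu$. Sharp non-isotropic Gevrey exponents determined by orders of vanishing are known in a different problem, the local regularity of sums of squares and of Grushin operators; see \cite{BT,HHM}.

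The weight $W_\lambda$ has a simple motivation. Near $t$, a solution of $(D_t+\lambda c)u=0$ varies at frequency $\lambda|c(t)|$, and at that frequency the space $\Ssm$ only allows amplitudes of size $e^{-\e W_\lambda(t)}$. The proof compares this size with the amplitude that the equation transports to $t$ from other points. The reduction to ordinary differential equations comes from \cite{GPR,AC1}. Integration along arcs contained in level sets follows \cite{Tr,Hou,BDG,AC2}, and the use of $e^{-\lambda(1-\cos t)}$ in place of a cutoff function follows \cite{Be}. Optimal truncation of asymptotic series and Cauchy estimates on nested discs are classical devices.

In Section \ref{sec2} we discretize the equation and prove some Gevrey estimates. In Section \ref{sec3} we study the zeros of $c$, deduce Theorem \ref{threshold} from Theorem \ref{main}, give examples, and construct approximate solutions. Section \ref{sec4} contains the proof of Theorem \ref{main}: sufficiency in Subsection \ref{suff} and necessity in Subsection \ref{nec}.

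\section{Notations and preliminary results}\label{sec2}

If $c\equiv0$, then (b1) and (b2) hold and $L=D_t$ is solved by integration. From now on $c\not\equiv0$. A zero of infinite order is called \emph{flat}; such zeros exist only if $\sigma>1$.

\subsection{Eigenfunction expansions and regular families}

We use the following result \cite[Theorem 2.4]{AC1}, valid for $\sigma\ge1$ and $\mu\ge1/2$. The series $\sum_ju_j(t)\varphi_j(x)$ defines an element of $\Ssm$ if and only if there are $C,\e>0$ such that
\[
\sup_\T|u_j^{(k)}|\le C^{k+1}k!^\sigma\exp\big(-\e j^{1/(2n\mu)}\big)\qquad\text{for all }j,k.
\]
By \eqref{weyl}, $j^{1/(2n\mu)}\asymp\lambda_j^{1/s}$ for large $j$, where $\asymp$ means that the ratio lies between two positive constants.

A \emph{family} is a sequence of functions on $\T$ indexed by an infinite set of integers $j$ with $\lambda_j\ge1$. We omit the index $j$ and write
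\[
\lambda=\lambda_j,\quad\Lambda=\lambda^{1/s},\quad V=(\lambda|c|)^{1/\sigma},\quad W=\max\{\Lambda,V\},\quad\Phi_\e=\lambda B+\e W .
\]
The constants $C,\e>0$ may change from line to line. They never depend on $\lambda$, on the point, or on the order of differentiation. All estimates are meant for large $\lambda$, and in arguments by contradiction we pass to subsequences freely. By \eqref{weyl}, every large real number is within a factor $2$ of an eigenvalue.

A family $u$ is \emph{regular} if
\begin{equation}\label{reg}
|u^{(k)}(t)|\le C^{k+1}k!^\sigma e^{-\e\Lambda}\qquad(t\in\T,\ k\ge0).
\end{equation}
Regularity is preserved by differentiation and by multiplication by powers of $\lambda$ or by a fixed function in $\mathcal G^\sigma(\T)$. The inequality $y^k\le k!e^y$, with $y=\e(k+Y)/\sigma$, gives $(k+Y)^{\sigma k}e^{-\e Y}\le C^kk!^\sigma$ for all $Y\ge0$. Hence \eqref{reg} follows, with other constants, from any estimate
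\begin{equation}\label{regY}
|u^{(k)}(t)|\le C^{k+1}(k+Y)^{\sigma k}e^{-\e Y}\qquad\text{with }Y=Y(\lambda,t)\ge\Lambda .
\end{equation}

\subsection{Discretization of the equation}

Put $L_\lambda=D_t+\lambda c$ and $E=e^{i\lambda(A+iB)}$, so that $|E|=e^{-\lambda B}$. The function $E$ is periodic exactly when $j\in\cZ$. If $L_\lambda u=f$, then
\begin{equation}\label{int}
E(t_2)u(t_2)-E(t_1)u(t_1)=i\int_{t_1}^{t_2}Ef\,dt .
\end{equation}
For $j\notin\cZ$ there is a unique periodic solution, namely
\begin{equation}\label{green}
u(t)=\frac{i}{1-e^{-2\pi i\lambda c_0}}\int_{t-2\pi}^t\frac{E(r)}{E(t)}f(r)\,dr .
\end{equation}
For $j\in\cZ$ a periodic solution exists if and only if $\int_\T Ef=0$, and it is unique up to multiples of $1/E$. We call a family admissible if it satisfies this condition for its indices in $\cZ$. For fixed $j$, the solutions belong to $\mathcal G^\sigma(\T)$ when $f$ does, so finitely many indices play no role. Since a family can be extended by zero to the remaining indices, we obtain:

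\smallskip
\emph{$L$ is globally solvable in $\Ssm$ if and only if, for every regular admissible family $f$, there is a regular family $u$ with $L_\lambda u=f$ for large $\lambda$.}
\smallskip

We make two normalizations. The reflection $t\mapsto-t$ replaces $c(t)$ by $-c(-t)$ and preserves solvability and the conditions of Theorem \ref{main}, so we assume $b_0\le0$. If $b_0=0$, we choose the primitive $B$ with $\min B=0$.

Suppose that (b1) holds. Let $t_-$ be a minimum point of $B$ and $t_+\in(t_-,t_-+2\pi)$ a maximum point. Then
\begin{equation}\label{mono}
B\text{ is nondecreasing on }[t_-,t_+]\text{ and nonincreasing on }[t_+,t_-+2\pi].
\end{equation}
Indeed, if $t_-\le t<r\le t_+$ and $B(r)<B(t)$, then $\Omega_{B(r)}$ contains $t$ and $t_+$ but neither $t_-$ nor $r$, and is disconnected. The second interval is treated in the same way.

We shall use the method of stationary phase with a complex phase \cite[Theorems 7.7.1 and 7.7.5]{H} in the following form. Let $\cZ^C$ be finite and let $z$ be a simple zero of $c$ with $B(z)=0$. If $\chi\in C^\infty(\T)$, $\chi(z)=1$ and $B+|c|>0$ on $\operatorname{supp}\chi\setminus\{z\}$, then
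\begin{equation}\label{sp}
\Big|\int_\T E\chi\,dt\Big|\asymp\lambda^{-1/2}.
\end{equation}

\subsection{Gevrey estimates with a large parameter}

For $Y\ge1$ let $M_k(Y)=k!\,(k+Y)^{(\sigma-1)k}$. Since $(k+q+Y)^k\le e^q(k+Y)^k$, we have
\begin{equation}\label{M}
k!^\sigma\le M_k(Y)\le(k+Y)^{\sigma k},\qquad M_{k+q}(Y)\le(2e^{\sigma-1})^{k+q}M_k(Y)M_q(Y).
\end{equation}
The next two lemmas involve derivatives at a single point.

\begin{lemma}\label{ode}
Let $v'=\phi v+g$ near $t$, and let $H,Y\ge1$. Suppose that at $t$, for all $k\ge0$,
\[
|\phi^{(k)}|\le H^{k+1}Y^\sigma M_k(Y),\qquad|g^{(k)}|\le\alpha H^k(k+Y)^{\sigma k},\qquad|v|\le\alpha .
\]
Then $|v^{(k)}(t)|\le\alpha(3H)^k(k+Y)^{\sigma k}$ for all $k$.
\end{lemma}

\begin{proof}
Fix $k$ and put $R=H(k+Y)^\sigma$. For $p\le q<k$ we have $\binom qp|\phi^{(p)}|\le R^{p+1}$ and $|g^{(q)}|\le\alpha R^q$. If $|v^{(p)}|\le\alpha(3R)^p$ for $p\le q$, the Leibniz formula gives
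\[
|v^{(q+1)}|\le\alpha R^q+\alpha\sum_{p\le q}R^{p+1}(3R)^{q-p}\le\alpha(3R)^{q+1}.\qedhere
\]
\end{proof}

\begin{remark}\label{expreg}
Take $Y=\lambda^{1/\sigma}$ in Lemma \ref{ode} and use \eqref{regY}. It follows that a family $v$ is regular if $v'=\phi v$ with $|\phi^{(k)}|\le\lambda C^{k+1}k!^\sigma$ and $|v|\le C\exp(-\e\lambda^{1/\min\{\sigma,s\}})$.
\end{remark}

Where $c\ne0$ we put $T=-(\lambda c)^{-1}D_t$, so that $L_\lambda=\lambda c\,(1-T)$.

\begin{lemma}\label{wkb}
Let $H\ge1$ and $1\le Y\le V(t)$. Suppose that at $t$, for all $k\ge0$,
\[
|c^{(k)}|\le H^k|c|\,M_k(Y),\qquad|h^{(k)}|\le\alpha H^kM_k(Y).
\]
There are $\eta,C>0$, depending only on $H$ and $\sigma$, such that for $w=h$ and for $w=h/(\lambda c)$,
\[
|\partial_t^kT^qw(t)|\le\alpha C^{k+1}M_k(Y)e^{-q}\qquad(k\ge0,\ 0\le q\le\eta V(t)).
\]
\end{lemma}

\begin{proof}
Let $N=k+q$; the case $N=0$ is clear. The left-hand side is unchanged if $c$ and $h$ are replaced by their Taylor polynomials of degree $N$ at $t$. On the complex disc with centre $t$ and radius $\varrho=(3H)^{-1}(N+Y)^{1-\sigma}$, these polynomials satisfy $|c|\ge|c(t)|/2$ and $|h|\le3\alpha/2$. Hence $|w|\le3\alpha$ there. Apply the Cauchy inequality $N$ times, reducing the radius by $\varrho/N$ each time. By \eqref{M},
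\[
|\partial_t^kT^qw(t)|\le3\alpha\Big(\frac2{V(t)^\sigma}\Big)^q\Big(\frac N\varrho\Big)^N
\le3\alpha\,C^kM_k(Y)\,\frac{C^qM_q(Y)}{V(t)^{\sigma q}} .
\]
If $q\le\eta V(t)$ and $\eta\le1$, then $M_q(Y)\le(2^{\sigma-1}\eta V(t)^\sigma)^q$. It remains to choose $\eta$ with $2^{\sigma-1}C\eta\le e^{-1}$.
\end{proof}

\begin{lemma}\label{cut}
Let $\sigma>1$ and $\eta>0$. For every $Y\ge1$ there is a smooth $\psi\ge0$, supported in $|t|\le\eta Y^{1-\sigma}$, with $\int\psi=1$ and $|\psi^{(k)}|\le C^{k+1}Y^\sigma(k+Y)^{\sigma k}$. Here $C$ depends only on $\eta$ and $\sigma$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.3.5]{H}, for a decreasing summable sequence $d_p>0$ there is a smooth $\psi\ge0$ of integral $1$, supported in $[0,\sum_{p\ge0} d_p]$, with $|\psi^{(k)}|\le2^k/(d_0\cdots d_k)$. Take $d_p=\eta(\sigma-1)(p+1+Y)^{-\sigma}$.
\end{proof}

\section{Global solvability and the zeros of the coefficient}\label{sec3}

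In Subsections \ref{s31} and \ref{s32} we assume $\sigma<s$. We note that $\ell<\nu$ is equivalent to $(\ell+1)(\sigma-1)<s-1$, and also to $\theta>\ell/(\ell+1)$.

\subsection{Tame sets and blow-up sequences}\label{s31}

\begin{definition}
For $\sigma>1$, a set $X\subset\T$ is \emph{tame} if there is $C$ such that
\[
|c^{(k)}(r)|\le C|c(r)|^{1-k/\nu}\qquad(r\in X,\ 1\le k<\nu).
\]
For $\sigma=1$, it is tame if $\inf_X|c|>0$.
\end{definition}

A compact set is tame if each of its points has a tame neighborhood. If $\nu\le1$, every set is tame.

\begin{lemma}\label{tame}
If $X$ is tame, then for $r\in X$, $|t-r|\le\Lambda^{1-\sigma}$ and $k\ge0$,
\[
\lambda|c^{(k)}(t)|\le C^{k+1}W(r)^\sigma M_k(\Lambda).
\]
\end{lemma}

\begin{proof}
For $\sigma=1$ this is clear, because $W(r)\asymp\lambda$. Let $\sigma>1$, $\delta=\Lambda^{1-\sigma}$ and $\gamma=W(r)^\sigma/\lambda=\max\{\delta^\nu,|c(r)|\}$. For $0\le k<\nu$, tameness gives $|c^{(k)}(r)|\le C\gamma\delta^{-k}$. Taylor's formula then yields
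\[
|c^{(k)}(t)|\le C\gamma\delta^{-k}+C\delta^{\lceil\nu\rceil-k}\le C\gamma\delta^{-k}\le C\gamma M_k(\Lambda).
\]
For $k\ge\nu$ we have $M_k(\Lambda)\ge k!\,k^{(\sigma-1)(k-\nu)}\delta^{-\nu}\ge C^{-k}k!^\sigma/\gamma$, and we use $c\in\mathcal G^\sigma(\T)$.
\end{proof}

Where tameness fails, a rescaling of $c$ converges to a polynomial.

\begin{definition}
A \emph{blow-up sequence} at $z\in\T$ consists of eigenvalues $\lambda\to\infty$, points $r\to z$ and positive numbers $\delta\to0$, $\gamma\to0$ with the following properties. For some fixed integer $d\ge1$ and some polynomial $Q\not\equiv0$ with $Q(0)=0$,
\begin{equation}\label{b1}
\frac1\gamma\sum_{k\le d}\frac{c^{(k)}(r)}{k!}(\delta y)^k\to Q(y),\qquad\delta^{d+1}=o(\gamma),
\end{equation}
and the numbers $\omega=\lambda\gamma\delta$ satisfy
\begin{equation}\label{b2}
\omega/\Lambda\to\infty,\qquad\delta\omega^{\sigma-1}\to0 .
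\end{equation}
\end{definition}

In particular $\delta,\gamma\ge1/\lambda$ and $\delta=o(\Lambda^{1-\sigma})$.

\begin{lemma}\label{blow}
Let $z\in\T$.
\begin{enumerate}
\item[(i)] If $c(z)\ne0$, or if $z$ is a zero of finite order $\ell\ge\nu$, then $z$ has a tame neighborhood.
\item[(ii)] If $z$ is a zero of finite order $\ell<\nu$, then along any sequence of eigenvalues $\lambda\to\infty$ there is a blow-up sequence with $r=z$ and $Q(y)=c^{(\ell)}(z)y^\ell/\ell!$.
\item[(iii)] If $z$ is a flat zero without a tame neighborhood, then there is a blow-up sequence at $z$ with $\Lambda^{1-\sigma}=o(|r-z|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first case is obvious. In the second, for $k<\nu$ and $t$ near $z$,
\[
|c^{(k)}(t)|\le C|t-z|^{\ell-k}\le C|c(t)|^{1-k/\ell}\le C|c(t)|^{1-k/\nu}.
\]

(ii) Take $d=\ell$ and $\gamma=\delta^\ell$, and define $\delta$ by $\lambda\delta^{\ell+1}=\Lambda\log\Lambda$. Then \eqref{b2} holds because $(s-1)/(\ell+1)>\sigma-1$.

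(iii) Here $\sigma>1$. There are a fixed $k\in[1,\nu)$, numbers $K\to\infty$ and points $r\to z$ with $|c^{(k)}(r)|>K|c(r)|^{1-k/\nu}$. Put $\delta=(|c^{(k)}(r)|/K)^{1/(\nu-k)}$. Then
\[
\delta\to0,\qquad|c(r)|<\delta^\nu,\qquad|c^{(k)}(r)|\delta^k=K\delta^\nu .
\]
Let $d=\lceil\nu\rceil-1$ and $\gamma=\max_{p\le d}|c^{(p)}(r)|\delta^p/p!$. We have $\gamma\to0$ and $\Gamma:=\gamma/\delta^\nu\to\infty$. Thus \eqref{b1} holds along a subsequence, with $Q\not\equiv0$ and $Q(0)=0$.

Choose eigenvalues $\lambda\to\infty$ such that $\omega/\Lambda=\lambda^{1-1/s}\gamma\delta\asymp\log\Gamma$. Since also $\omega/\Lambda=\Gamma(\delta\Lambda^{\sigma-1})^{\nu+1}$, we get
\[
\delta\omega^{\sigma-1}\asymp(\Gamma^{-1}\log\Gamma)^{1/(\nu+1)}(\log\Gamma)^{\sigma-1}\to0 .
\]
Finally, flatness gives $1/\lambda\le\gamma\le C_N|r-z|^N$ for every $N$, which proves the last assertion.
\end{proof}

\subsection{The conditions $(\mathscr L)$ and $(\mathscr C)$}\label{s32}

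\begin{lemma}\label{two}
Given $K,\e>0$, there is $\e'>0$ such that $\Phi_{\e'}(t)\le\Phi_\e(r)$ whenever $B(t)\le B(r)$ and \eqref{loj} holds.
\end{lemma}

\begin{proof}
Let $\beta=B(r)-B(t)$. We have $\lambda\beta^\theta=\Lambda^{\sigma-\theta}(\lambda\beta)^\theta\le(\Lambda+\lambda\beta)^\sigma$. So \eqref{loj} gives $W(t)\le C(W(r)+\lambda\beta)$, and we take $\e'=\min\{\e,1\}/C$.
\end{proof}

\begin{lemma}\label{Ltame}
If $(\mathscr L)$ holds, then $\T$ is tame.
\end{lemma}

\begin{proof}
Let $r\in\R$, $0<\delta\le1$ and $S=\max_{[r,r+\delta]}|c|$. Since $b_0\le0$, we have $S\le K|c(r)|+K(\delta S)^\theta$. If $\sigma=1$, then $\theta=1$ and $S\le2K|c(r)|$ for small $\delta$. As $c$ is analytic and $c\not\equiv0$, it has no zeros.

If $\sigma>1$, we obtain $S\le C(|c(r)|+\delta^\nu)$. The Taylor polynomial of $c$ at $r$ of degree $\lceil\nu\rceil-1$ satisfies a bound of the same form on $[r,r+\delta]$. All norms on polynomials of this degree on $[0,1]$ are equivalent, so
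\[
|c^{(k)}(r)|\delta^k\le C(|c(r)|+\delta^\nu)\qquad(k<\nu).
\]
Take $\delta=(|c(r)|/\max|c|)^{1/\nu}$ if $c(r)\ne0$, and let $\delta\to0$ otherwise.
\end{proof}

\begin{lemma}\label{Ctame}
Let $\cZ^C$ be finite and assume $(\mathscr C)$. Then every non-exceptional zero of finite order satisfies $\theta\le\ell/(\ell'+1)$, and every flat zero has a tame neighborhood.
\end{lemma}

\begin{proof}
Suppose that one of the assertions fails at $z$. We first find eigenvalues $\lambda\to\infty$ and points $t_1<r<t_2$ tending to $z$ such that
\begin{equation}\label{dip}
\lambda|B(t_p)-B(r)|+W(r)=o(W(t_p)),\qquad p=1,2.
\end{equation}

If $z$ has finite order, choose a finite $N\le\ell'+1$ with $\theta>\ell/N$. Let $r=z$ and $t_{1,2}=z\mp\delta$, where $\lambda\delta^N=\Lambda$. The left-hand side of \eqref{dip} is $O(\Lambda)$. On the other hand $V(t_p)^\sigma\asymp\Lambda^{s-(s-1)\ell/N}$, and this exponent exceeds $\sigma$.

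If $z$ is flat, take the sequence of Lemma \ref{blow}(iii). Let $t_p=r+\delta y_p$, where $y_1<0<y_2$ are not zeros of $Q$. By \eqref{b1} and Taylor's formula, $c(r+\delta y)/\gamma\to Q(y)$ locally uniformly on $\R$. Thus
\[
V(t_p)\asymp(\omega/\delta)^{1/\sigma},\qquad V(r)=o(V(t_p)),\qquad\lambda|B(t_p)-B(r)|=O(\omega).
\]
By \eqref{b2}, $\Lambda\le\omega=o((\omega/\delta)^{1/\sigma})$, and \eqref{dip} follows.

Next we find $\e>0$ and a point $r'\in\T\setminus[t_1,t_2]$ with $\Phi_\e(r')\le\Phi_\e(r)$. If $B(z)>0$, let $r'$ be a minimum point of $B$; since $W\le C\lambda$, any small $\e$ works. If $B(z)=0$, it suffices to have $B(r')=c(r')=0$, for then $r'$ minimizes $\Phi_\e$. When $z$ has finite order, there is such a point $r'\ne z$, because $z$ is not exceptional. When $z$ is flat, take $r'=z$, which lies outside $[t_1,t_2]$ because $\delta=o(|r-z|)$.

Every arc joining $t_1$ to $t_2$ contains $r$ or $r'$. By \eqref{dip}, for each $\e'>0$ we eventually have $\Phi_\e(r)<\min_p\Phi_{\e'}(t_p)$. This contradicts $(\mathscr C)$.
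\end{proof}

\begin{lemma}\label{finite}
Suppose that all zeros of $c$ have finite order and that $\theta\le\ell/(\ell'+1)$ at each non-exceptional zero. If $\cZ^C$ is infinite and $b$ does not change sign, then $(\mathscr L)$ holds. If $\cZ^C$ is finite and {\rm(b1)} holds, then $(\mathscr C)$ holds.
\end{lemma}

\begin{proof}
In the first case we may assume that $c$ has a zero. There $\ell'<\infty$, so $b_0<0$, and we must prove \eqref{loj} for the pairs $r\le t$. By periodicity we may take $r\in[0,2\pi]$. In the second case choose $t_\pm$ as in \eqref{mono}, with $t_-$ the exceptional zero if there is one. We prove \eqref{loj} for the pairs with
\[
t_-\le t\le r\le t_+\qquad\text{or}\qquad t_+\le r\le t\le t_-+2\pi .
\]
This is enough. Indeed, if $t_-\le t_1\le r\le t_2\le t_-+2\pi$, then Lemma \ref{two} applies with $t=t_1$ or with $t=t_2$, and gives $(\mathscr C)$.

For all the pairs considered, $B$ is monotone between $r$ and $t$. Suppose that the ratio of $|c(t)|$ to $|c(r)|+|B(t)-B(r)|^\theta$ tends to infinity along a sequence of pairs, the value $\infty$ being allowed. Then $B(t)-B(r)\to0$, so $t$ stays bounded, and we may assume that $r$ tends to a zero $z$ of $c$.

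If $z$ is exceptional, then $t$ lies between $z$ and $r$, so $|c(t)|\le C|c(r)|$. Otherwise $\ell'<\infty$, and the monotonicity of $B$ forces $t\to z$. If $|t-z|\le2|r-z|$, we again have $|c(t)|\le C|c(r)|$. If $|t-z|>2|r-z|$, then
\[
|B(t)-B(r)|^\theta\ge C^{-1}|t-z|^{(\ell'+1)\theta}\ge C^{-1}|t-z|^\ell\ge C^{-1}|c(t)| .
\]
Each case gives a contradiction.
\end{proof}

\subsection{Application: zeros of finite order}

\begin{proof}[Proof of Theorem \ref{threshold}, assuming Theorem \ref{main}]
Since $\sigma_*\le s$, we may assume $\sigma<s$. Then $\sigma\ge\sigma_*$ means that $\theta\le\theta(z)$ at every zero.

Let $\cZ^C$ be infinite. If $(\mathscr L)$ holds, take $r=z$ and let $t\to z^+$ in \eqref{loj}; this gives $\theta\le\ell/(\ell'+1)$. The converse is Lemma \ref{finite}.

Let $\cZ^C$ be finite. By Lemmas \ref{Ctame} and \ref{finite}, $(\mathscr C)$ holds if and only if $\theta\le\theta(z)$ at all non-exceptional zeros. These zeros then have order $\ell\ge\nu$. At an exceptional zero, the rest of (b2) says that $\ell=1$ or $\theta\le\ell/(\ell+1)$, that is, $\theta\le\theta(z)$.
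\end{proof}

\noindent\textbf{Example.} Let $P=-d^2/dx^2+x^2$ on $\R$. The eigenvalues are the odd positive integers, and $s=2\mu$. Each of the following coefficients has one zero and satisfies (a1) or (b1) for all $\sigma$, so all six operators are solvable in $\mathscr F_\mu$.
\[
\begin{array}{l|c|c|c|c}
c(t)&\cZ^C&(\ell,\ell')&\text{exceptional}&\sigma_*\\ \hline
i(1-\cos t)&\N&(2,2)&\text{no}&(2\mu+2)/3\\
\sin t+i(1-\cos t)&\N&(1,2)&\text{no}&(4\mu+1)/3\\
1-\cos t+i\sin t&\emptyset&(1,1)&\text{yes}&1\\
1+\cos t+i\sin t&\emptyset&(1,1)&\text{no}&\mu+1/2\\
1-\cos t&\emptyset&(2,\infty)&\text{yes}&(2\mu+2)/3\\
(1-\cos t)/2&\N&(2,\infty)&\text{no}&2\mu
\end{array}
\]
The first two operators have the same normal form $D_t+(a_0+ib(t))P$, and so do the third and the fourth. In each pair the thresholds differ as soon as $\mu>1/2$.

\subsection{Approximate solutions}

We return to arbitrary $\sigma,s\ge1$. The next proposition reduces the regularity of a solution to a weighted bound without derivatives. It is used with $\Lambda_*=\Lambda$, except near a simple exceptional zero.

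\begin{proposition}\label{param}
For each $\lambda$ let $\Lambda_*:\T\to[\Lambda,\lambda]$ be a step function, and put $W_*=\max\{\Lambda_*,V\}$. Assume that on every closed arc of length at most $1/\lambda$, either $V\ge\Lambda_*$ everywhere or $\Lambda_*$ is constant. Let $f$ be a family, and assume that on $\T$, for all $k\ge0$,
\begin{equation}\label{hyp}
\lambda|c^{(k)}|\le C^{k+1}W_*^\sigma M_k(\Lambda_*),\qquad|f^{(k)}|\le C^{k+1}k!^\sigma e^{-\e\Lambda_*}.
\end{equation}
Then there are piecewise smooth, right-continuous functions $U$ on $\T$ such that:
\begin{enumerate}
\item[(i)] $g=f-L_\lambda U$ is a measure, and $\int_\T e^{\e_1W_*}\,d|g|\le C$ for some $\e_1>0$;
\item[(ii)] if $L_\lambda u=f$ and $|u-U|\le Ce^{-\e'W_*}$ on $\T$ for some $\e'>0$, then $u$ is regular.
\end{enumerate}
\end{proposition}

\begin{proof}
Divide $\T$ into $O(\lambda)$ closed arcs $I$ of length at most $1/\lambda$. On each of them the oscillation of $\lambda|c|$, and hence of $V$, is $O(1)$. By \eqref{hyp}, Lemma \ref{wkb} applies at every point where $V\ge\Lambda_*$, with $h=f$, $Y=\Lambda_*$, $\alpha=Ce^{-\e\Lambda_*}$ and a fixed $\eta$. Put $N_I=\lfloor\eta\min_IV\rfloor$ if $V\ge\Lambda_*$ on all of $I$. Otherwise put $N_I=0$; in that case $W_*\le\Lambda_*+C$ on $I$. In both cases there is $\e_1>0$, independent of $I$ and $\lambda$, such that
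\begin{equation}\label{NI}
\tfrac\e2\Lambda_*+N_I\ge2\e_1W_*-C\quad\text{on }I.
\end{equation}

In the interior of $I$ define
\[
U=\sum_{0\le q<N_I}T^q\Big(\frac f{\lambda c}\Big).
\]
There $g=f$ if $N_I=0$, and $g=-D_tT^{N_I-1}(f/(\lambda c))$ otherwise. Lemma \ref{wkb}, \eqref{M} and \eqref{NI} give, in the interior of $I$,
\begin{equation}\label{Ug}
|U^{(k)}|\le C^{k+1}M_k(\Lambda_*)e^{-\e\Lambda_*},\qquad|g^{(k)}|\le C^{k+1}M_k(\Lambda_*)e^{-2\e_1W_*}.
\end{equation}
Let $t$ be a common endpoint of $I$ and $I'$, with $N_{I'}<N_I$. Up to sign, the jump of $U$ at $t$ is the sum of the terms with $N_{I'}\le q<N_I$. Its modulus is at most $Ce^{-\e\Lambda_*(t)-N_{I'}}\le Ce^{-2\e_1W_*(t)}$. There are $O(\lambda)$ jumps and $\lambda e^{-\e_1\Lambda}$ is bounded, so (i) follows.

For (ii), the function $v=u-U$ satisfies $v'=-i\lambda cv+ig$ in the interior of each arc. Lemma \ref{ode}, with $Y=W_*(t)$, shows that $v$ satisfies \eqref{regY} there. By \eqref{Ug}, so does $U$, with $Y=\Lambda_*(t)$. Hence $u$ satisfies \eqref{reg} off the endpoints, and by continuity everywhere.
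\end{proof}

Since $L_\lambda(u-U)=g$, formulas \eqref{int} and \eqref{green} hold for $v=u-U$, with $f\,dt$ replaced by $dg$ and with integrals over half-open intervals $(t_1,t_2]$. Moreover,
\begin{equation}\label{Eg}
\int_\T E\,dg=\int_\T Ef\,dt\qquad(j\in\cZ).
\end{equation}
For $\Lambda_*=\Lambda$ and regular $f$, the hypotheses of Proposition \ref{param} hold in two situations: when $\sigma\ge s$, because then $\lambda\le\Lambda^\sigma$; and when $\sigma<s$ and $\T$ is tame, by Lemma \ref{tame}. In the first situation $W\asymp\Lambda$.

\section{Proof of the main theorem}\label{sec4}

\subsection{Sufficient conditions}\label{suff}

In this subsection $f$ is a regular admissible family.

\begin{proposition}
If $\cZ^C$ is infinite and {\rm(a1), (a2)} hold, then $L$ is globally solvable in $\Ssm$.
\end{proposition}

\begin{proof}
By Lemma \ref{Ltame} we may apply Proposition \ref{param} with $\Lambda_*=\Lambda$. We must find a solution $u$ such that $v=u-U$ is $O(e^{-\e'W})$.

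Suppose that $b_0<0$. Then $B$ is nonincreasing, $j\notin\cZ$, and the factor in front of the integral in \eqref{green} is bounded. There is $\e'>0$ such that $\Phi_{\e'}(t)\le\Phi_{\e_1}(r)$ for $r\le t$. For $\sigma<s$ this is Lemma \ref{two}, and for $\sigma\ge s$ it follows from $W\asymp\Lambda$. Therefore
\[
e^{\e'W(t)}|v(t)|\le C\int_{(t-2\pi,t]}e^{\Phi_{\e'}(t)-\Phi_{\e_1}(r)}e^{\e_1W(r)}\,d|g|(r)\le C .
\]

Suppose that $b_0=0$, so that $b\equiv0$ and $|E|=1$. If $\sigma<s$, condition $(\mathscr L)$ shows that $c$ has no zeros. Thus in all cases $W\asymp Y:=\lambda^{1/\min\{\sigma,s\}}$, and $|g|(\T)\le Ce^{-\e Y}$. For $j\notin\cZ$ we have $|1-e^{-2\pi i\lambda c_0}|\ge4\operatorname{dist}(\lambda c_0,\Z)$, so \eqref{green} and $(\mathscr A_\sigma)$ give $|v|\le Ce^{-\e Y/2}$. For $j\in\cZ$ choose the solution with $v(0)=0$. Then $|v|\le|g|(\T)$ by \eqref{int}.
\end{proof}

\begin{proposition}
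If $\cZ^C$ is finite and {\rm(b1), (b2)} hold, then $L$ is globally solvable in $\Ssm$.
\end{proposition}

\begin{proof}
We may assume $j\in\cZ$. Condition $(\mathscr C)$ holds also when $\sigma\ge s$, by \eqref{mono} and $W\asymp\Lambda$.

\smallskip
\emph{Step 1: a weighted bound.} Suppose that Proposition \ref{param} applies to $f$ with some $\Lambda_*$. Let $\e'$ correspond to $\e_1$ in $(\mathscr C)$, let $t_*$ be a maximum point of $\Phi_{\e'}$, and choose the solution $u$ for which $v=u-U$ vanishes at $t_*$. Any $t$ is joined to $t_*$ by a closed arc $I$ on which $\Phi_{\e_1}\ge\Phi_{\e'}(t)$. Since $Ev$ is periodic, we may apply \eqref{int} along $I$, and we find
\[
e^{-\lambda B(t)}|v(t)|\le\int_Ie^{-\Phi_{\e_1}}e^{\e_1W}\,d|g|\le Ce^{-\Phi_{\e'}(t)} .
\]
That is,
\begin{equation}\label{vW}
|v|\le Ce^{-\e'W}\quad\text{on }\T .
\end{equation}
If $\sigma\ge s$, or if $\sigma<s$ and $\T$ is tame, we can take $\Lambda_*=\Lambda$, and the proof is complete.

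In the remaining case, Lemmas \ref{blow}(i) and \ref{Ctame} show that a point without a tame neighborhood is an exceptional zero of finite order $\ell<\nu$. It is therefore unique, and it is simple by (b2). We place it at $0$. The inequality $\nu>1$ means that
\[
s':=2\sigma-1<s .
\]
Put $\Lambda'=\lambda^{1/s'}\ge\Lambda$. If $\sigma>1$, choose $d>0$ so small that $0$ is the only zero of $c$ in $[-d,d]$ and $B$ is monotone on $[-d,0]$ and on $[0,d]$. Let $J=[-d/2,d/2]$, and let $\chi\in\mathcal G^\sigma(\T)$ be supported in $(-d,d)$ and equal to $1$ near $J$. If $\sigma=1$, then $0$ is the only zero of $c$ in $\T$, and we take $d=\pi$, $J=\T$ and $\chi=1$.

\smallskip
\emph{Step 2: repeated division at the simple zero.} On $[-d,d]$ define
\[
Rh=\frac{h-h(0)}c,\qquad h_0=f,\qquad h_{q+1}=-\lambda^{-1}D_tRh_q .
\]
When $\sigma=1$, all these functions are smooth on $\T$. We have $L_\lambda(\lambda^{-1}Rh_q)=h_q-h_q(0)-h_{q+1}$. Hence, for every $N$,
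\begin{equation}\label{div}
L_\lambda w=f-\kappa-h_N,\qquad\text{where }w=\lambda^{-1}\sum_{q<N}Rh_q,\quad\kappa=\sum_{q<N}h_q(0).
\end{equation}

Write $[h]_k=\sup_{[-d,d]}|h^{(k)}|/k!$. From $(h(t)-h(0))/t=\int_0^1h'(yt)\,dy$ we get $[(h-h(0))/t]_k\le[h]_{k+1}$. The function $t/c(t)$ is of Gevrey order $\sigma$ on $[-d,d]$. Choose $C_0$, $H$ and $\alpha=Ce^{-\e\Lambda}$ such that
\[
[t/c]_k\le C_0(H/2)^kk!^{\sigma-1},\qquad[f]_k\le\alpha H^kk!^{\sigma-1},
\]
and let $C_1=2C_0H^2$. We claim that, with $0^0=1$,
\begin{align*}
[h_q]_k&\le\alpha(C_1/\lambda)^qH^k(k+2q)^q(k+2q)!^{\sigma-1},\\
[Rh_q]_k&\le2C_0\alpha(C_1/\lambda)^qH^{k+1}(k+2q+1)^q(k+2q+1)!^{\sigma-1}.
\end{align*}
The first bound holds for $q=0$. It implies the second, because $[Rh]_k\le\sum_{p\le k}[t/c]_p[h]_{k-p+1}$. The second implies the first for $q+1$, because $[h']_k=(k+1)[h]_{k+1}$. This proves the claim.

Now use $(k+2q)^q\le q!\,e^{k+2q}$ and $(k+2q)!\le3^{k+2q}k!\,q!^2$. We obtain
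\[
|h_q^{(k)}|+|(Rh_q)^{(k)}|\le\alpha C^{k+1}k!^\sigma(Cq^{s'}/\lambda)^q\le\alpha C^{k+1}k!^\sigma e^{-q}
\]
for $q\le N:=\lfloor\eta\Lambda'\rfloor$, if $\eta$ is small. With this $N$, the families $\chi w$, $\kappa$ and
\[
f_1=f-L_\lambda(\chi w)-\kappa
\]
are regular. On $J$ we have $f_1=h_N$ by \eqref{div}, so $|f_1^{(k)}|\le C^{k+1}k!^\sigma e^{-\eta\Lambda'}$ there.

\smallskip
\emph{Step 3: admissibility makes $\kappa$ small.} Let $\Lambda_*=\Lambda'$ on $J$ and $\Lambda_*=\Lambda$ elsewhere. We check that Proposition \ref{param} applies to $f_1$. For $\sigma=1$ this is clear, as $\Lambda_*\equiv\lambda$. Let $\sigma>1$. Near the endpoints of $J$ we have $V\asymp\lambda^{1/\sigma}$, so $V\ge\Lambda_*$ there. The first estimate in \eqref{hyp} holds off $J$ because $\T\setminus J$ is tame. It holds on $J$ by Lemma \ref{tame} with $s'$ in place of $s$, since the corresponding $\nu$ equals $1$.

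On $\T\setminus J$ the function $B+|c|$ has a positive lower bound, because $0$ is exceptional. Hence $\lambda B+\e_1W_*\ge\e\Lambda'$ on all of $\T$. By \eqref{Eg} and Proposition \ref{param}(i), $\int_\T Ef_1=O(e^{-\e\Lambda'})$. The family
\[
f_2=f_1+\kappa=f-L_\lambda(\chi w)
\]
is admissible, so $\kappa\int_\T E=-\int_\T Ef_1$. By \eqref{sp}, $|\int_\T E|\asymp\lambda^{-1/2}$. Thus $\kappa=O(e^{-\e\Lambda'})$, and $f_2$ also satisfies \eqref{hyp}.

\smallskip
\emph{Step 4: conclusion.} It suffices to find a regular solution of $L_\lambda u=f_2$. If $\sigma=1$, then $f_2$ satisfies \eqref{reg} with $s$ replaced by $1$. Step 1 in the case $\sigma=s=1$ gives a solution with the same property, and this solution is regular.

If $\sigma>1$, apply Proposition \ref{param} and Step 1 to $f_2$. This gives \eqref{vW}. For $t\in J$, let $t'$ be the endpoint of $J$ on the same side of $0$ (either one if $t=0$). Between $t$ and $t'$ we have $B\ge B(t)$. So \eqref{int} and \eqref{vW} give
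\[
|v(t)|\le|v(t')|+|g|(J)\le Ce^{-\e\Lambda'} .
\]
Together with \eqref{vW}, this shows that $|v|\le Ce^{-\e W_*}$ on $\T$. By Proposition \ref{param}(ii), $u$ is regular.
\end{proof}

\subsection{Necessary conditions}\label{nec}

We begin with (a1) and (b1). These obstructions are those of \cite{AC2,ACK}. We give a proof without cutoff functions, which is valid for every $\sigma\ge1$.

\begin{proposition}\label{basic}
Suppose that $\cZ^C$ is infinite and {\rm(a1)} fails, or that $\cZ^C$ is finite and {\rm(b1)} fails. Then there is a regular admissible family $f$ such that no family of solutions of $L_\lambda u=f$ satisfies $\sup_\T|u|\to0$.
\end{proposition}

\begin{proof}
Let $\tau$ be an integer nearest to $\lambda a_0$, and define the periodic functions
\[
e_\lambda(t)=e^{-i\lambda(A(t)-a_0t)-i\tau t},\qquad F_r(t)=e_\lambda(t)\,e^{-\lambda(K(1-\cos(t-r))+\e)} .
\]
For fixed $r$ and $K,\e>0$, the family $F_r$ is regular by Remark \ref{expreg}, and
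\[
EF_r=e^{i(\lambda a_0-\tau)t}\,e^{-\lambda(B(t)+K(1-\cos(t-r))+\e)} .
\]
By \eqref{int}, bounded solutions of $L_\lambda u=f$ can exist only if
\begin{equation}\label{test}
\Big|\int_{t_1}^{t_2}Ef\,dt\Big|\le Ce^{-\lambda\min\{B(t_1),B(t_2)\}} .
\end{equation}

Suppose that $\cZ^C$ is infinite and $b$ changes sign. Choose $t_1<t_2<t_1+2\pi$ with $b(t_1)<0<b(t_2)$, and a point $r$ minimizing $B$ on $[t_1,t_2]$. Then $B(r)+\e<\min_pB(t_p)$ for small $\e$. Take $f=F_r$ with $K=1$ and $j\notin\cZ$. On $[t_1,t_2]$ the measure $|EF_r|\,dt$ has mass at least $(C\lambda)^{-1}e^{-\lambda(B(r)+\e)}$, and after normalization it converges to the Dirac mass at $r$. Since $|\lambda a_0-\tau|\le1$, the left-hand side of \eqref{test} is asymptotic to this mass. So \eqref{test} fails.

Suppose that $b$ does not change sign and $(\mathscr A_\sigma)$ fails. Then $b\equiv0$, and for some $\e>0$ and infinitely many $j$ we have $0<|\lambda a_0-\tau|\le\exp(-\e\lambda^{1/\min\{\sigma,s\}})$. For these $j$, which lie in $\cZ^C$, the family $f=(\lambda a_0-\tau)e_\lambda$ is regular by Remark \ref{expreg}. The only solution is $e_\lambda$, which has modulus $1$.

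Finally, suppose that $\cZ^C$ is finite and that $t_1,t_2$ lie in different components of some $\Omega_\xi$. Let $I_1,I_2$ be the two arcs joining them, and let $r_p$ minimize $B$ on $I_p$. Then $r_p$ is interior to $I_p$, and $\max_pB(r_p)+\e<\min_pB(t_p)$ for small $\e$. Choose $K$ so large that $r_p$ is the only minimum point of $B+K(1-\cos(\cdot-r_p))$ on $\T$. For $j\in\cZ$ the measures $EF_{r_p}\,dt$ on $\T$ are positive, have masses $m_p\ge(C\lambda)^{-1}e^{-\lambda(B(r_p)+\e)}$, and concentrate at $r_p$. The family
\[
f=\min\{m_1,m_2\}\,\big(F_{r_1}/m_1-F_{r_2}/m_2\big)
\]
is regular and admissible, and $\int_{I_1}Ef\sim\min\{m_1,m_2\}$. Again \eqref{test} fails.
\end{proof}

\begin{remark}\label{recover}
Theorem \ref{main} is now proved for $\sigma\ge s$, and \cite[Theorem 1]{AC2} follows. Indeed, every $f\in\mathscr F_\mu$ lies in some $\Ssm$ with $\sigma\ge s$ and $c\in\mathcal G^\sigma(\T)$, while the data of Proposition \ref{basic} have no solution in $\mathscr F_\mu$.
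\end{remark}

From now on $\sigma<s$. The next lemma turns a blow-up sequence into a divisibility condition on the datum. Given such a sequence, let $N=\lceil\omega\rceil$, and for a smooth function $h$ put
\[
\widetilde h(y)=\sum_{k\le N}\frac{h^{(k)}(r)}{k!}(\delta y)^k,\qquad y\in\C .
\]
If $|h^{(k)}(r)|\le\alpha C^kk!^\sigma$, then the coefficient of $y^k$ has modulus at most
\begin{equation}\label{coef}
\alpha(C\delta k^{\sigma-1})^k\le\alpha\zeta^k,\qquad\zeta:=C\delta N^{\sigma-1},
\end{equation}
and $\zeta\to0$ by \eqref{b2}. In particular $\widetilde h\to0$ locally uniformly if $h$ is a regular family.

\begin{lemma}\label{divis}
Let $u$ be a regular family along a blow-up sequence, and let $L_\lambda u=e^{-\Lambda}F$. If $\widetilde F\to G$ locally uniformly in $\C$, then $G/Q$ is holomorphic near $0$. In particular $G(0)=0$.
\end{lemma}

\begin{proof}
By \eqref{coef}, on a fixed disc $|y|\le\varrho$ the terms of $\widetilde c$ of degree greater than $d$ have sum at most
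\[
C\delta^{d+1}\sum_{k>d}(C\varrho k^{\sigma-1})^{d+1}(\zeta\varrho)^{k-d-1}=O(\delta^{d+1}).
\]
So $\widetilde c/\gamma\to Q$ locally uniformly, by \eqref{b1}.

The polynomial $\delta^{-1}D_y\widetilde u+\lambda\widetilde c\,\widetilde u-e^{-\Lambda}\widetilde F$ contains only powers $y^k$ with $k\ge N$. The first summand has degree less than $N$, and $u$ and $e^{-\Lambda}F$ are regular. Hence \eqref{coef} bounds the coefficient of $y^k$ by $C\lambda(k+1)\zeta^k$. On fixed discs the polynomial is therefore $O(\lambda e^{-N})=o(e^{-\Lambda})$. Consequently $w=\lambda\gamma e^\Lambda\widetilde u$ satisfies, locally uniformly,
\begin{equation}\label{w}
\omega^{-1}D_yw+(\widetilde c/\gamma)\,w\to G,\qquad|w|\le\lambda e^\Lambda=e^{o(\omega)} .
\end{equation}

Choose $\varrho_0>0$ with $|Q|\ge2$ for $|y|\ge\varrho_0$, and let $S(\varrho)=\max_{|y|=\varrho}|w|$. For $\varrho_0\le\varrho\le\varrho_0+1$, formula \eqref{w} and the Cauchy inequality give
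\[
S(\varrho)\le C+\tfrac12S(\varrho+2/\omega).
\]
Iterating $\lfloor\omega/2\rfloor$ times, we get $S(\varrho_0)\le2C+2^{-\lfloor\omega/2\rfloor}e^{o(\omega)}$, which is bounded. By Montel's theorem, a subsequence of $w$ converges in $|y|<\varrho_0$ to a holomorphic function $w_0$. By \eqref{w}, $Qw_0=G$.
\end{proof}

\begin{proposition}\label{zeros}
Let $\sigma<s$ and let $L$ be globally solvable in $\Ssm$.
\begin{enumerate}
\item[(i)] If $\cZ^C$ is infinite, then $c$ has no zero of finite order $\ell<\nu$. If moreover $b_0\ne0$, then $\T$ is tame.
\item[(ii)] If $\cZ^C$ is finite, then $c$ has at most one zero of finite order $\ell<\nu$. Such a zero is simple and $B$ vanishes there. Every other point of $\T$ has a tame neighborhood.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma \ref{divis} to solutions with regular admissible data $e^{-\Lambda}F$.

(i) The choice $F=1$ shows that there is no blow-up sequence with indices in $\cZ^C$. If $b_0\ne0$, all large indices lie in $\cZ^C$. Both assertions now follow from Lemma \ref{blow}.

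(ii) We take $j\in\cZ$. Let $z$ be a zero of order $\ell$, with $2\le\ell<\nu$, and use the sequence of Lemma \ref{blow}(ii). Admissibility is a single linear condition for each $j$, so it is satisfied by some
\[
F=\alpha+\beta\delta^{-1}\sin(t-z),\qquad|\alpha|+|\beta|=1 .
\]
The family $e^{-\Lambda}F$ is regular, since $\delta^{-1}\le\lambda$. Along a subsequence, $\widetilde F\to\alpha_0+\beta_0y\not\equiv0$. This limit is not divisible by $y^\ell$, a contradiction.

If $z\ne z'$ are two zeros of finite order less than $\nu$, choose an admissible $F=\alpha+\beta e^{it}$ with $|\alpha|+|\beta|=1$. In the limit we get $\alpha_0+\beta_0e^{iz}=\alpha_0+\beta_0e^{iz'}=0$, which is impossible.

Now let $z$ carry one of the blow-up sequences of Lemma \ref{blow}. It remains to exclude the case $B(z)>0$, and the case in which $B(z)=0$ and $z$ is flat. In each we construct regular admissible data with $\widetilde F\to1$, contradicting Lemma \ref{divis}.

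Suppose that $B(z)>0$. There is $\chi\in\mathcal G^\sigma(\T)$, equal to $1$ near $z$, with $\int_\T E\chi=O(e^{-\e\lambda})$. If $\sigma>1$, take $\chi$ supported in $\{B>0\}$. If $\sigma=1$, take $\chi=1$. In that case $z$ is the only zero of $c$, by the previous paragraph, so $B+|c|^2>0$ on $\T$. Move the contour to $t+i\eta\,\overline{c(t)}$. There the holomorphic extension of $A+iB$ has imaginary part $B+\eta|c|^2+O(\eta^2|c|^2)$, which is positive for small $\eta>0$. This gives the bound. Since $\int_\T e^{-\lambda B}\ge(C\lambda)^{-1}$, Remark \ref{expreg} shows that
\[
h=\frac{\int_\T E\chi}{\int_\T e^{-\lambda B}}\;e^{-i\lambda A}
\]
is regular. Then $F=\chi-h$ is admissible and $\widetilde F\to1$.

Suppose that $B(z)=0$ and $z$ is flat. Let $\psi$ be the function of Lemma \ref{cut} with $\eta=1$ and $Y=\Lambda$, translated to $z$. By flatness, $E/E(z)\to1$ uniformly on its support. Since $|E|\le1=|E(z)|$, the numbers $\kappa=\int_\T E/\int_\T E\psi$ are bounded. Put $F=1-\kappa\psi$. Then $e^{-\Lambda}F$ is admissible, and it is regular by \eqref{regY}. Since $\Lambda^{1-\sigma}=o(|r-z|)$, we have $F=1$ near $r$, so $\widetilde F=1$.
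\end{proof}

To obtain $(\mathscr L)$ and $(\mathscr C)$, we concentrate the datum near one or two points and estimate the solution elsewhere.

\begin{lemma}\label{source}
Let $1<\sigma<s$ and let $X$ be tame. Let $r$ and $t$ be real numbers, depending on $\lambda$, whose classes in $\T$ lie in $X$.
\begin{enumerate}
\item[(i)] For every $\e>0$ there are $\e_0>0$, closed intervals $I_r$ with centre $r$ and length tending to $0$, and a regular family $f_r$ supported in $I_r+2\pi\Z$, such that
\[
\int_{I_r}Ef_r=e^{-\Phi_\e(r)},\qquad\Phi_{\e_0}\le\Phi_\e(r)\ \text{ on }I_r .
\]
\item[(ii)] If $u$ is regular and, for each $\lambda$, $L_\lambda u=0$ near $t$, then $|E(t)u(t)|\le Ce^{-\Phi_{\e_2}(t)}$ for some $\e_2>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Y=W(r)$ and $I_r=[r-\eta Y^{1-\sigma},r+\eta Y^{1-\sigma}]$, with $\eta\le1$. By Lemma \ref{tame}, on $I_r$ we have $\lambda|c|\le CY^\sigma$. Hence $W\le CY$ and $\lambda|B-B(r)|\le C\eta Y$ there, with $C$ independent of $\eta$. Fix $\eta$ with $C\eta\le\e/2$. Then the inequality in (i) holds with $\e_0=\e/(2C)$.

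On $I_r$ the function $v=e^{-\Phi_\e(r)}/E$ satisfies $v'=-i\lambda cv$ and $|v|\le e^{-\e Y/2}$. By Lemmas \ref{tame} and \ref{ode}, $|v^{(k)}|\le C^k(k+Y)^{\sigma k}e^{-\e Y/2}$. Let $f_r$ be the periodic extension of $v\,\psi(\cdot-r)$, with $\psi$ from Lemma \ref{cut}. It has the required integral, and it satisfies \eqref{regY} by the Leibniz formula.

(ii) We must show that $|u(t)|\le Ce^{-\e_2W(t)}$. If $V(t)\le\Lambda$, this is \eqref{reg}. Otherwise $u=T^qu$ near $t$ for every $q$. By Lemma \ref{tame}, we may apply Lemma \ref{wkb} with $h=u$, $Y=\Lambda$, $k=0$ and $q=\lfloor\eta V(t)\rfloor$, and this gives the bound.
\end{proof}

\begin{proposition}
Let $\sigma<s$ and let $\cZ^C$ be infinite. If $L$ is globally solvable in $\Ssm$, then $(\mathscr L)$ holds.
\end{proposition}

\begin{proof}
Condition $(\mathscr L)$ is trivial if $c$ has no zeros. By Proposition \ref{zeros}(i), this settles the case $\sigma=1$. Let $\sigma>1$. By Proposition \ref{basic}, $b$ does not change sign.

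Suppose that $b\equiv0$ and $c(z)=0$. Choose $t\in(z,z+2\pi)$ with $c(t)\ne0$. By Proposition \ref{zeros}(i), the order of $z$ is at least $\nu$, so the set $\{z,t\}$ is tame. Take $j\notin\cZ$, and let $u$ be a regular solution of $L_\lambda u=f_z$, where $f_z$ is given by Lemma \ref{source}(i) with $\e=1$. Formula \eqref{int} on $[t-2\pi,t]$ and Lemma \ref{source}(ii) give
\[
e^{-\lambda^{1/s}}\le2|u(t)|\le Ce^{-\e\lambda^{1/\sigma}},
\]
which is impossible. Hence $c$ has no zeros.

Suppose that $b_0<0$. Then $\T$ is tame and $B$ is nonincreasing. If $(\mathscr L)$ fails, there are $K\to\infty$ and pairs $r\le t$ with
\[
|c(t)|>K(|c(r)|+\beta^\theta),\qquad\beta=B(r)-B(t).
\]
Here $\beta\to0$, whereas $B(r)-B(r+2\pi)=2\pi|b_0|$. So $t-r\le2\pi-d_0$ for some fixed $d_0>0$. Choose eigenvalues $\lambda\to\infty$ with $\Lambda^{\sigma-s}\asymp|c(t)|/K$. Then
\[
W(t)\asymp K^{1/\sigma}\Lambda,\qquad W(r)\le C\Lambda,\qquad\lambda\beta\le C\Lambda .
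\]
It follows that
\begin{equation}\label{gap}
\Phi_{\e'}(t)-\Phi_1(r)\to+\infty\qquad\text{for every fixed }\e'>0 .
\end{equation}
Take $f_r$ from Lemma \ref{source}(i) with $\e=1$, and a regular solution of $L_\lambda u=f_r$. By \eqref{gap}, $t\notin I_r$, so $I_r\subset(t-2\pi,t)$. Since $|E(t-2\pi)|\le|E(t)|$, formula \eqref{int} and Lemma \ref{source}(ii) give
\[
e^{-\Phi_1(r)}\le2|E(t)u(t)|\le Ce^{-\Phi_{\e_2}(t)} .
\]
This contradicts \eqref{gap}.
\end{proof}

The following proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
Let $\sigma<s$ and let $\cZ^C$ be finite. If $L$ is globally solvable in $\Ssm$, then {\rm(b2)} holds.
\end{proposition}

\begin{proof}
By Proposition \ref{basic}, (b1) holds. By Proposition \ref{zeros}(ii), only $(\mathscr C)$ remains to be proved. If $\sigma=1$, the same proposition shows that $c$ has no non-exceptional zero, and Lemma \ref{finite} gives $(\mathscr C)$.

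Let $\sigma>1$ and suppose that $(\mathscr C)$ fails. Then there are a fixed $\e>0$, numbers $\e'\to0$, eigenvalues $\lambda\to\infty$ with $j\in\cZ$, and points $t_1<r_1<t_2<r_2<t_1+2\pi$ such that
\begin{equation}\label{four}
\Psi:=\max_{p=1,2}\Phi_\e(r_p)<\min_{p=1,2}\Phi_{\e'}(t_p).
\end{equation}

If $\T$ is tame, put $X=\T$. Otherwise let $z$ be the simple zero of Proposition \ref{zeros}(ii). By \eqref{mono}, there is a small open arc $J$ centred at $z$, with no other zero of $c$ in its closure, on which $B$ and $|c|$ do not decrease as one moves away from $z$. The same is then true of $\Phi_\e$ and $\Phi_{\e'}$. The set $X=\T\setminus J$ is tame.

In the latter case we adjust the four points. If $t_p\in J$, slide it away from $z$ to an endpoint of $J$. Since $\Phi_{\e'}(t_p)$ does not decrease, \eqref{four} and $\e'<\e$ show that $t_p$ meets neither $r_1$ nor $r_2$. After this, if some $r_p$ lies in $J$, replace it by $z$. These changes preserve the cyclic order and \eqref{four}. Passing to a subsequence, we may therefore assume that $t_1,t_2\in X$, and that each $r_p$ either always lies in $X$ or always equals $z$.

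If $r_p\in X$, take $f_{r_p}$ from Lemma \ref{source}(i). Once $\e'\le\e_0$, inequality \eqref{four} shows that the arc $I_{r_p}$ contains neither $t_1$ nor $t_2$. If $r_p=z$, choose $\chi\in\mathcal G^\sigma(\T)$ supported in $J$ with $\chi(z)=1$, and put
\[
f_{r_p}=e^{-\Phi_\e(z)}\,\chi\Big/\int_\T E\chi .
\]
This family is regular by \eqref{sp}, since $\Phi_\e(z)=\e\Lambda$. In both cases $\int_\T Ef_{r_p}=e^{-\Phi_\e(r_p)}$, and $f_{r_p}$ is supported in the component of $\T\setminus\{t_1,t_2\}$ which contains $r_p$. Hence
\[
f=e^{\Phi_\e(r_1)-\Psi}f_{r_1}-e^{\Phi_\e(r_2)-\Psi}f_{r_2}
\]
is regular and admissible, and it vanishes near $t_1$ and $t_2$. Let $u$ be a regular solution of $L_\lambda u=f$. By \eqref{int}, Lemma \ref{source}(ii) and \eqref{four}, as soon as $\e'\le\e_2/2$ we have
\[
e^{-\Psi}=\Big|\int_{t_1}^{t_2}Ef\,dt\Big|\le C\sum_{p=1,2}e^{-\Phi_{\e_2}(t_p)}\le2Ce^{-\e_2\Lambda/2}e^{-\Psi} .
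\]
This is impossible for large $\lambda$.
\end{proof}

\end{document}
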